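\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{probl}{Problem}

\newcommand{\exr}[1]{\operatorname{ex}_r(#1)}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bj}{\mathbf j}

\title{Tur\'an Numbers for Hypertrees and Hyperforests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\exr{n;F}$ be the largest size of an $n$-vertex $r$-uniform hypergraph with no copy of $F$. When $F$ is a path, a tight tree or a sunflower, this function grows like an integer power of $n$. We show that for general hypertrees the fractional part of the exponent can be prescribed. If the $k$th binary digit of $\theta\in[0,1]$ can be computed in space $o(k)$, then there is an integer $d$ such that, for every large $r$, a single $r$-uniform hypertree $T$ satisfies $\exr{n;T}=\Theta(n^{r-d+\theta})$. This covers every algebraic $\theta$, as well as $\pi-3$. We deduce that no algorithm can decide whether the extremal hypergraphs of a given hyperforest have the same structure as those of a linear path. Thus a classification sought by Bushaw and Kettle cannot be made effective, even for forests.
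\end{abstract}
\maketitle

\section{Introduction and Background}

Forests are among the simplest structures that one can forbid in an extremal problem, and their Tur\'an numbers have repeatedly turned out to obey simple formulas. Bushaw and Kettle \cite{BK} found such formulas for forests of hypergraph paths. They then asked which hypergraphs share the extremal structure of paths, and what happens when the components of a forest are not paths. We prove that the first question is undecidable. For the second, we show that even the order of magnitude can be nearly arbitrary, up to an integer power of $n$. The precise statements are in Section~\ref{sec:main}.

An \emph{$r$-graph} is an $r$-uniform hypergraph. We write $|H|$ for the number of edges of $H$ and $v(H)$ for its number of vertices. Vertex-disjoint unions are denoted by $F\cup F'$ and $k\cdot F$. The \emph{Tur\'an number} $\exr{n;F}$ is the maximum of $|H|$ over $F$-free $r$-graphs on $n$ vertices, and an $r$-graph attaining it is \emph{extremal}. The \emph{core} of $F$ is the intersection of its edges. A \emph{crosscut} is a vertex set meeting every edge exactly once.

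\begin{defi}
An $r$-graph is a \emph{hyperforest} if its edges can be ordered so that each edge after the first meets the union of the earlier edges in a subset of one earlier edge. A \emph{hypertree} is a connected hyperforest.
\end{defi}

This is the usual notion of acyclicity. It includes loose and linear paths, tight trees and sunflowers.

\begin{defi}
An $r$-graph $F$ is \emph{path-like} if there is an integer $t$ such that, for all large $n$, some extremal $r$-graph for $F$ consists of all $r$-sets meeting a set of $t$ vertices and $o(n^{r-1})$ further edges.
\end{defi}

Problem 1 of \cite{BK} asks which hypergraphs are path-like. Problem 2 asks for the Tur\'an numbers of hyperforests with components other than paths.

\subsection{Background for Graphs}
A forest has Tur\'an number $O(n)$. For trees, the sharp constant is given by the Erd\H{o}s--S\'os Conjecture, which was proved in 2026 by GPT-6 Astra (see \cite{RS}). Forests of paths and equibipartite forests were treated in \cite{BK11}.

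Fractional exponents appear once the forbidden graph has cycles. Bukh and Conlon \cite{BC} showed that every rational number in $(1,2)$ is the exponent of a finite family of graphs, and it is now known that a single graph suffices \cite{CJ}.

\subsection{Background for Hypergraphs}
The Tur\'an numbers of loose and linear paths were found by F\"uredi, Jiang and Seiver \cite{FJS} and by Kostochka, Mubayi and Verstra\"ete \cite{KMV1}. Asymptotic formulas in terms of the smallest crosscut are known for expansions of forests \cite{Fu14,KMV2}, and for hyperforests in which every edge has two vertices of degree one \cite{FJ}. Kalai's conjecture on tight trees was recently settled \cite{MV}. For a sunflower with kernel of size $l$, the order of magnitude is $n^{\max\{l,r-l-1\}}$ (see \cite{FF}). In all of these results the exponent is an integer.

Rational exponents are obtained by forbidding several intersection sizes at once \cite{Fr}, or by forbidding hypergraphs with cycles \cite{Fi,LD}. Kupavskii and Terekhov \cite{KT} express the exponent in the first setting in terms of almost entropic rank functions. Their work and Frankl's \cite{Fr} are the closest to ours.

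We need two elementary facts. Colouring the edges of a hyperforest $F$ in order shows that it is $r$-partite. Also,
\begin{equation}\label{eq:crude}
\exr{n;F}\le v(F)\binom n{r-1}.
\end{equation}
Indeed, a larger $r$-graph has a nonempty subgraph in which every $(r-1)$-set has degree $0$ or more than $v(F)$. There, any vertex of an edge can be exchanged for an unused vertex, so $F$ embeds greedily. If $F$ has empty core, all $r$-sets through one vertex form an $F$-free $r$-graph, and \eqref{eq:crude} has the right order.

We also use the following two theorems.

\begin{thm}[Erd\H{o}s \cite{Er}, 1964]\label{thm:erdos}
Fix $c>0$ and $l,s\ge1$. For large $n$, every $l$-graph with $n$ vertices and at least $cn^l$ edges contains a complete $l$-partite $l$-graph with parts of size $s$.
\end{thm}

\begin{thm}[F\"uredi \cite{Fu83}, 1983]\label{thm:furedi}
For all $r,s$ there is an explicit $c(r,s)>0$ with the following property. Every $r$-graph $H$ has an $r$-partite subgraph $H^*$ with $|H^*|\ge c(r,s)|H|$, and there is a union-closed family $\cU$ of subsets of $[r]$, containing $\emptyset$, such that:
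\begin{enumerate}
\item the set of parts in which two edges of $H^*$ differ belongs to $\cU$;
\item for every edge $E$ of $H^*$ and every nonempty $U\in\cU$, the vertices of $E$ outside the parts in $U$ form the kernel of a sunflower with $s$ edges in $H^*$.
\end{enumerate}
\end{thm}

\section{Main Results}\label{sec:main}

If $\exr{n;F}=\Theta(n^\alpha)$, then $\alpha$ is a computable number, because it differs from $\log\exr{n;F}/\log n$ by $O(1/\log n)$. Our first theorem is a converse, modulo $1$, for numbers that can be computed efficiently.

\begin{defi}
A number $\theta\in[0,1]$ is \emph{tame} if it has a binary expansion whose $k$th digit can be computed by a deterministic Turing machine in space $o(k)$, the input $k$ being written in binary.
\end{defi}

For example, $\sum_{i\ge1}2^{-i!}$ is tame. Datta and Pratap \cite{DP} showed that computing the digits of a fixed real algebraic number, or of $\pi$, lies in the counting hierarchy. It can therefore be done in space $(\log k)^{O(1)}$, and the fractional parts of these numbers are tame.

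\begin{thm}\label{thm:tree}
For every tame $\theta$ there are integers $d\ge3$ and $r_0$ such that, for every $r\ge r_0$, some $r$-uniform hypertree $T$ satisfies
\[\exr{n;T}=\Theta\bigl(n^{r-d+\theta}\bigr).\]
\end{thm}

For forests of paths, the term left over after counting the edges that meet a fixed set is $0$, $1$ or a binomial coefficient \cite{BK}. For other forests it can have any of the orders above.

\begin{thm}\label{thm:forest}
For the hypertree $T$ of Theorem~\ref{thm:tree} and every fixed $k\ge2$,
\[\exr{n;k\cdot T}=\binom{n-1}{r-1}+\dots+\binom{n-k+1}{r-1}+\Theta\bigl(n^{r-d+\theta}\bigr).\]
\end{thm}

\begin{thm}\label{thm:undec}
There is no algorithm which, given a uniform hyperforest, decides whether it is path-like.
\end{thm}

The uniformity in our constructions is very large, and it is part of the input in Theorem~\ref{thm:undec}. We prove nothing new for graphs or for small $r$.

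These results come from two theorems about codes. A \emph{rule} on $[m]$ is an expression $S\to i$ with $S\subseteq[m]$ and $i\in[m]\setminus S$. A code in $[n]^m$ \emph{obeys} this rule if any two of its words which agree on $S$ also agree at $i$. For a set $G$ of rules, let $M_G(n)$ be the largest size of a code in $[n]^m$ obeying all of them.

\begin{thm}\label{thm:universal}
Let $G$ be a set of rules on $[m]$. For every large $r$ there is an $r$-uniform hypertree $T$, with at least two vertices in its core, such that
\[\exr{n;T}=\Theta\bigl(n^{r-4m}M_G(n)\bigr).\]
\end{thm}

\begin{thm}\label{thm:codes}
For every tame $\theta$ there are a set $G$ of rules and an integer $b$ such that $M_G(n)\le n^{b+\theta}$ for all $n$, and $M_G(n)=\Theta(n^{b+\theta})$.
\end{thm}

Since $M_G(n)\le n^m$, Theorem~\ref{thm:tree} follows with $d=4m-b\ge3$.

In Section~\ref{sec:tree} we prove Theorem~\ref{thm:universal}. The difficulty is that one tree has to detect the failure of any one of many rules, in a host whose parts carry no labels. We reduce the possible hosts to boundedly many types and build a tree common to all of them. Theorem~\ref{thm:codes} rests on an entropy inequality whose best constant is $\theta$. Section~\ref{sec:entropy} shows that arguments about subspaces can be applied to random variables at a controlled cost. Section~\ref{sec:codes} uses subspaces to simulate the computation of the digits of $\theta$. Theorems~\ref{thm:forest} and~\ref{thm:undec} are proved in Section~\ref{sec:forests}.

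Several ingredients have precedents. The link between rules (functional dependencies) and entropy is well known \cite{CG,GT}. Lemma~\ref{lem:AK} is a form of the Ahlswede--K\"orner lemma \cite{MMRV}, proved by the copying device of Zhang and Yeung \cite{ZY}. Li \cite{Li} and Yashfe \cite{Ya} encode algebra by entropy conditions to prove undecidability, and Yashfe uses the same lemma to construct intersections. Obtaining real numbers as dimensions by simulating a machine follows work on the Atiyah problem, in particular that of Grabowski \cite{Gr}.

\section{From Codes to Hypertrees}\label{sec:tree}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Replace each coordinate by four copies. Impose the old rules on the first copies, and add rules saying that each copy determines the other three. This does not change $M_G(n)$. From now on $G$ and $m$ refer to the new system, so our aim is $\exr{n;T}=\Theta(n^{r-m}M_G(n))$. We have gained two properties.
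\begin{itemize}
\item[(G1)] For all $i,c,c'\in[m]$ there is a rule $S\to i$ with $c,c'\notin S$.
\item[(G2)] Every rule $S\to i$ has $S\cup\{i\}\ne[m]$.
\end{itemize}

Call a union-closed family $\cU$ on a finite set \emph{rich} if, for every sequence $x_1,\dots,x_m$ of distinct points, there are a rule $S\to i$ and a set $U\in\cU$ with
\[x_i\in U\subseteq\{x_l:l\notin S\}.\]
Call a set \emph{full} if all its subsets of size at least $m$ belong to $\cU$.

For each $t\ge m$ there is $N(t)$, depending only on $t$ and $m$, such that in a rich family every set of $N(t)$ points contains a full $t$-set. Indeed, Ramsey's theorem gives a $t$-set in which, for each $l\le m$, either all or none of the $l$-subsets lie in $\cU$. By richness the first alternative holds for some $l\ge1$, and we take unions.

Put $h=m^2$. By averaging, a proportion at least $\binom{N(h+1)}{h+1}^{-1}$ of the $(h+1)$-subsets of any large set are full. So there is $\gamma=\gamma(m)>0$ for which the following holds in every rich family.
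\begin{itemize}
\item[($*$)] Every sufficiently large set $X$ contains an $h$-set $R$ and at least $\gamma|X|$ other points $x$ for which $R\cup\{x\}$ is full.
\end{itemize}

\smallskip\noindent\emph{The tree.}
Let $q=\lceil4m/\gamma\rceil$, and list as $\cM_1,\dots,\cM_p$ all rich union-closed families on $\{0,\dots,q\}\times[h]$. These choices do not depend on $r$. For large $r$, put $s=\lfloor(1-\frac1{2m})r/q\rfloor$ and choose pairwise disjoint subsets
\[Q,\qquad R_{a,j}\quad(a\in[p],\ j\in[q]),\qquad V_1,\dots,V_q\]
of $[r]$, with $|Q|=|R_{a,j}|=h$ and $|V_j|=s$. At least $r/(4m)$ points remain unused, and fewer than $\lfloor r/m\rfloor$ points lie outside $\bigcup_jV_j$.

Write $R_{a,0}=Q$, $P_a=\bigcup_{j=0}^qR_{a,j}$ and $P=\bigcup_aP_a$. Regard $\cM_a$ as a family on $P_a$ by identifying $\{j\}\times[h]$ with $R_{a,j}$. Let $\cU_a$ consist of all unions of sets of the following kinds:
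\begin{enumerate}
\item[(i)] members of $\cM_a$;
\item[(ii)] subsets of $Q\cup(P\setminus P_a)$ of size at least $m$;
\item[(iii)] subsets of $R_{a,j}\cup\{x\}$ of size at least $m$, where $j\in[q]$ and $x\in V_j$.
\end{enumerate}
Let $\cD=\bigcap_a\cU_a$. The hypertree $T$ has the central edge $[r]$ and, for each nonempty $D\in\cD$, an edge obtained from $[r]$ by replacing $D$ with $|D|$ new vertices used in no other edge. The unused points of $[r]$ lie in its core.

\smallskip\noindent\emph{The upper bound.}
Let $H$ be $T$-free on $n$ vertices. Take $H^*$ and $\cU$ from Theorem~\ref{thm:furedi}, with sunflowers of size $v(T)$.

Suppose that $\cU$ is rich. Choose a full set of size $h+(p-1)qh$ and an $h$-subset $Q^*$ of it. Apply ($*$) to the unused points $q$ times. This gives disjoint $h$-sets $R^*_j$ and $s$-sets $V_j^*$ such that $R_j^*\cup\{x\}$ is full for all $x\in V_j^*$. Each step is possible because at least $r/(4m)$ points are available and $\gamma r/(4m)\ge s$.

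The members of $\cU$ contained in $Q^*\cup R_1^*\cup\dots\cup R_q^*$ form a rich family, so they form a copy of some $\cM_a$. Accordingly, map $Q$, $R_{a,j}$ and $V_j$ to $Q^*$, $R_j^*$ and $V_j^*$, and map $P\setminus P_a$ to the rest of the first full set. Any permutation of $[r]$ extending this map carries $\cU_a$, and hence $\cD$, into $\cU$. Starting from any edge of $H^*$, we can now choose the other edges of $T$ greedily from sunflowers. This is a contradiction.

So richness fails for some $x_1,\dots,x_m$. Fix a vertex in each of the other $r-m$ parts. The edges of $H^*$ through these vertices, read in the parts $x_1,\dots,x_m$, form a code obeying $G$. Therefore
\begin{equation}\label{eq:upper}
\exr{n;T}\le c(r,v(T))^{-1}\,n^{r-m}M_G(n).
\end{equation}

\smallskip\noindent\emph{The lower bound.}
Let $n'=\lfloor n/r\rfloor$. Take $r$ parts, each a copy of $\mathbb Z_{n'}$, and colour the parts with the colours $1,\dots,m$ as equally as possible. Fix a largest code in $\mathbb Z_{n'}^m$ obeying $G$. Let a transversal be an edge if its sums over the $m$ colour classes form a codeword. There are $(n')^{r-m}M_G(n')$ edges. This is of the required order, since averaging over subalphabets gives $M_G(n')\ge(n'/n)^mM_G(n)$.

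Suppose that this $r$-graph contains $T$. The central edge gives a colouring $\chi:[r]\to[m]$ in which each colour is used at least $\lfloor r/m\rfloor$ times. Comparing the central edge with the other edges of $T$, we see the following.
\begin{itemize}
\item[($**$)] If $D\in\cD$ and $S\to i$ is a rule, then $D$ cannot have exactly one point of colour $i$ and no point with a colour in $S$.
\end{itemize}
By (G1), if $x\in D\in\cD$ and $D\setminus\{x\}$ uses at most two colours, then $\chi(x)$ is one of them.

In each $R_{a,j}$ choose a monochromatic $m$-set $R'_{a,j}$, of colour $\chi_{a,j}$. For $j=0$ use the same set $Q'$, of colour $\chi_0$, for all $a$.

Let $a\ne a'$, $j,j'\in[q]$ and $x\in Q'$. By (ii) and (iii), the set $\{x\}\cup R'_{a,j}\cup R'_{a',j'}$ belongs to every $\cU_b$. Hence $\chi_0\in\{\chi_{a,j},\chi_{a',j'}\}$. It follows that we may fix $a$ so that $\chi_{b,j}=\chi_0$ for all $b\ne a$ and all $j$.

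Next let $x\in V_j$. Again by (ii) and (iii), the set $\{x\}\cup\bigcup_bR'_{b,j}$ belongs to $\cD$. Hence $\chi(x)\in\{\chi_0,\chi_{a,j}\}$. Every colour occurs on $\bigcup_jV_j$, so each colour $i$ equals $\chi_{a,j(i)}$ for some $j(i)\in\{0,\dots,q\}$.

Choose $x_i\in R'_{a,j(i)}$ for each $i\in[m]$. As $\cM_a$ is rich, there are a rule $S\to i$ and $U\in\cM_a$ with $x_i\in U\subseteq\{x_l:l\notin S\}$. Use (G2) to pick $l\notin S\cup\{i\}$, and set $D=U\cup R'_{a,j(l)}$. Then $D\in\cU_a$. For $b\ne a$ we have $D\in\cU_b$ by (ii), because $D\subseteq P_a$ and $|D|\ge m$. So $D\in\cD$, contradicting ($**$).
\end{proof}

\section{Subspaces and Entropy}\label{sec:entropy}

In this section and the next, random variables take finitely many values, $H$ is entropy in bits and $I$ is mutual information. Vector spaces are finite-dimensional over $\mathbb F_2$.

A \emph{lattice system} is a finite set of names together with finitely many relations of the forms $C=A\vee B$, $C=A\wedge B$ and $A=0$. A \emph{linear solution} assigns subspaces of a space $V$ to the names so that the relations hold, with $\vee$ read as sum and $\wedge$ as intersection.

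An \emph{assignment} gives each name $A$ three random variables $A_1,A_2,A_3$, all on one probability space. Let $\Omega_i$ be the tuple of all the $A_i$, and let $\Omega=(\Omega_1,\Omega_2,\Omega_3)$. Throughout this section $\{i,j,k\}=\{1,2,3\}$. The \emph{defect} $\delta$ of the assignment is the sum of these nonnegative quantities:
\begin{itemize}
\item all $I(\Omega_i;\Omega_j)$, and all $H(A_i\mid A_jA_k)$;
\item $H(C_1\mid A_1B_1)+H(A_1B_1\mid C_1)$ for each relation $C=A\vee B$;
\item $H(C_1\mid A_1)+H(C_1\mid B_1)+I(A_1;B_1\mid C_1)$ for each relation $C=A\wedge B$;
\item $H(A_1)$ for each relation $A=0$.
\end{itemize}
Thus $\delta$ is an integer combination of joint entropies.

A linear solution gives an assignment as follows. Take independent uniform linear functionals $\xi_1,\xi_2$ on $V$, put $\xi_3=\xi_1+\xi_2$, and let $A_i$ be the restriction of $\xi_i$ to $A$. Then $\delta=0$, $H(A_1)=\dim A$ and $H(\Omega)\le2\dim V$.

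Now fix an arbitrary assignment. We will show that it behaves like a linear solution, up to errors proportional to $\delta$.

An \emph{$i$-observation} is a random variable generated from $\Omega_i$ and its own private source of randomness. The private sources are independent of each other and of $\Omega$. Each $A_i$ is an $i$-observation. For a finite set $S$ of observations, put
\[f(S)=I(S;\Omega)=H(S)-\sum_{Z\in S}H(Z\mid\Omega).\]
The first expression shows that $f$ is monotone, and the second that it is submodular. It agrees with $H$ on the original variables. We write unions by juxtaposition and define $f(S\mid S')$ and $I_f(S;S'\mid S'')$ from $f$ as one does from entropy. If $S$ consists of $i$-observations, then $f(S\mid\Omega_i)=0$.

\begin{lem}\label{lem:AK}
Let $C$ be a finite set of $j$- and $k$-observations. There is a new $i$-observation $W$ such that $f(S\mid W)=f(S\mid C)$ for every finite set $S$ of other $i$-observations.
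\end{lem}

\begin{proof}
Draw $W$ from the conditional distribution of $C$ given $\Omega_i$. Then $(\Omega_i,S,W)$ and $(\Omega_i,S,C)$ have the same distribution, so
\[f(SW)=I(SW;\Omega_i)=I(SC;\Omega_i)=f(SC)+f(\Omega_i)-f(C\Omega_i).\]
Subtract the same identity for $S=\emptyset$.
\end{proof}

A \emph{triple} is $A=(A_1,A_2,A_3)$, where $A_i$ is a finite set of $i$-observations. It is an \emph{$\varepsilon$-triple} if $f(A_i\mid A_jA_k)\le\varepsilon$ for each $i$. Thus each name is a $\delta$-triple. Put
\[\dim A=f(A_1),\qquad(A\mid B)=f(A_1\mid B_1),\qquad\rho(A,B)=(A\mid B)+(B\mid A).\]
Note that $0\le\dim A\le H(\Omega)$ and that $(\cdot\mid\cdot)$ obeys the triangle inequality.

Let $0$ be the triple of empty sets, and let $A\vee B$ be the componentwise union. Define $A\wedge B=(W_1,W_2,W_3)$ by applying Lemma~\ref{lem:AK} to $A_2B_3$, $A_3B_1$ and $A_1B_2$ respectively. We make this choice once for each ordered pair of triples that arises. Only countably many observations are needed.

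\begin{lem}\label{lem:meet}
Let $\varepsilon\ge\delta$, let $A,B$ be $\varepsilon$-triples, and let $W=A\wedge B$. Then $A\vee B$ and $W$ are $O(\varepsilon)$-triples. Moreover, for every triple $X$,
\begin{gather*}
(W\mid A)+(W\mid B)=O(\varepsilon),\qquad(X\mid W)\le(X\mid A)+(X\mid B)+O(\varepsilon),\\
\dim W=\dim A+\dim B-\dim(A\vee B)+O(\varepsilon).
\end{gather*}
The implied constants are absolute.
\end{lem}

\begin{proof}
Write $\approx$ for equality up to $O(\varepsilon)$. Clearly $A\vee B$ is a $2\varepsilon$-triple. Since $I(\Omega_i;\Omega_k)\le\delta$, conditioning on $k$-observations changes the value of $f$ on a set of $i$-observations by at most $\delta$. Hence
\[f(A_i)\approx f(A_i\mid\Omega_k)\approx f(A_j\mid\Omega_k)\approx f(A_j),\]
and likewise for $B$ and $A\vee B$. We will also use the following consequence of submodularity, valid for any sets of observations:
\begin{equation}\label{eq:sub}
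f(Z\mid Y)\le f(Z\mid SY)+f(Z\mid S'Y)+I_f(S;S'\mid Y).
\end{equation}

Let $g=\dim A+\dim B-\dim(A\vee B)$ and $C=A_2B_3$. We have $f(C)\approx\dim A+\dim B$ and
\[f(C\mid\Omega_1)\approx f(A_3B_3\mid\Omega_1)\approx\dim(A\vee B).\]
Also $f(C\mid\Omega_1)\le f(C\mid A_1)\le f(A_3B_3)+O(\varepsilon)$. The same bounds hold for $f(C\mid B_1)$, with $A_2B_2$ in place of $A_3B_3$. Thus $I_f(C;S)\approx g$ for each of $S=\Omega_1,A_1,B_1$. By Lemma~\ref{lem:AK}, the same is true of $I_f(W_1;S)$. Since $I_f(W_1;\Omega_1)=f(W_1)$, we obtain
\[f(W_1)\approx g,\qquad f(W_1\mid A_1)\approx f(W_1\mid B_1)\approx0,\qquad I_f(A_1;B_1\mid W_1)\approx0.\]
The same holds in the other two components. The bound on $(X\mid W)$ now follows from \eqref{eq:sub}.

It remains to show that $W$ is an $O(\varepsilon)$-triple. We have $I_f(A_i;B_i\mid W_i\Omega_k)\approx0$ and
\[f(W_j\mid A_i\Omega_k)\le f(W_j\mid A_j)+f(A_j\mid A_i\Omega_k)\approx0,\]
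and similarly with $B$ in place of $A$. So \eqref{eq:sub} gives $f(W_j\mid W_i\Omega_k)\approx0$. Symmetrically, $f(W_j\mid\Omega_iW_k)\approx0$. Finally, $I_f(\Omega_i;\Omega_k\mid W_iW_k)\le\delta$, because $f(W_i\mid\Omega_i)=f(W_k\mid\Omega_k)=0$. A last application of \eqref{eq:sub} gives $f(W_j\mid W_iW_k)\approx0$.
\end{proof}

A \emph{term} is an expression built from $p$ variables and $0$ using $\vee$ and $\wedge$. It can be evaluated on a $p$-tuple of subspaces or of triples. We write $\bigvee\bx$ for the join of the entries of a tuple $\bx$.

\begin{lem}\label{lem:terms}
There is an absolute constant $c_0$ with the following property. Let $\varepsilon\ge\delta$, let $\bx,\by,\bz$ be $p$-tuples of $\varepsilon$-triples, and let $t$ be a term of depth at most $s$.
\begin{enumerate}
\item If $(x_l\mid y_l)\le\varepsilon$ for all $l$, then $(t(\bx)\mid t(\by))\le c_0^s\varepsilon$.
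\item If $\rho(z_l,x_l\vee y_l)\le\varepsilon$ for all $l$, and $I_f\bigl((\bigvee\bx)_1;(\bigvee\by)_1\bigr)\le\varepsilon$, then
\[\dim t(\bz)=\dim t(\bx)+\dim t(\by)+O(c_0^s\varepsilon).\]
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:meet}, each operation multiplies the errors by at most an absolute constant. Induction on $s$ therefore gives (1). It also shows that $t(\bx)$ is a $c_0^s\varepsilon$-triple with $(t(\bx)\mid\bigvee\bx)\le c_0^s\varepsilon$. In the setting of (2), it follows that dimension is additive, up to $O(c_0^s\varepsilon)$, on the join of a term in $\bx$ and a term in $\by$ of depth at most $s$.

It now suffices to prove $\rho(t(\bz),t(\bx)\vee t(\by))\le c_0^s\varepsilon$, after enlarging $c_0$. We use induction again, and the step for $\vee$ is immediate. Let $t=t'\wedge t''$. Write $A,B$ for the values of $t',t''$ at $\bx$, write $A',B'$ for their values at $\by$, and put $R=(A\wedge B)\vee(A'\wedge B')$. Let $\approx$ denote equality up to an absolute constant times the errors at depth $s-1$. Then $(R\mid t'(\bz))\approx(R\mid t''(\bz))\approx0$, so $(R\mid t(\bz))\approx0$. Also
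\begin{align*}
\dim t(\bz)&\approx\dim(A\vee A')+\dim(B\vee B')-\dim(A\vee B\vee A'\vee B')\\
&\approx\dim(A\wedge B)+\dim(A'\wedge B')\approx\dim R.
\end{align*}
Hence $(t(\bz)\mid R)\approx0$ as well.
\end{proof}

An \emph{object} is a $p$-tuple of subspaces of a vector space, and its \emph{size} is the dimension of their span. Direct sums of objects are taken entrywise. Write $\bx\preceq\by$ if some injective linear map on the span of $\bx$ carries each $x_l$ into $y_l$. A \emph{substitution} is a $p$-tuple of terms; it maps objects to objects and commutes with direct sums. A \emph{constraint} is a condition
\[\bigoplus_a\sigma_a(\bx_a)\preceq\bigoplus_b\sigma'_b(\by_b)\]
on finitely many unknown objects, not necessarily distinct, where the $\sigma_a$ and $\sigma_b'$ are substitutions.

\begin{lem}\label{lem:transfer}
For every finite list of constraints there is a lattice system, containing $p$ names for each unknown, with the following properties. The implied constants depend only on the list.
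\begin{enumerate}
\item Objects of total size $N$ satisfying the constraints extend to a linear solution of dimension $O(N)$.
\item For every assignment, every constraint in the list and every term $t$ of depth at most $s$,
\[\sum_a\dim t(\sigma_a(\bx_a))\le\sum_b\dim t(\sigma_b'(\by_b))+O(c_0^s\delta).\]
\end{enumerate}
\end{lem}

\begin{proof}
A relation $C=A\wedge B$ gives $\rho(C,A\wedge B)=O(\delta)$, by Lemma~\ref{lem:meet} and \eqref{eq:sub}. The corresponding statements for the other relations are immediate. By naming subterms we can therefore impose any fixed equation between terms, and in every assignment its two sides are at distance $O(\delta)$.

Let $\bz=\bx\oplus\by$ abbreviate the equations $z_l=x_l\vee y_l$ and $(\bigvee\bx)\wedge(\bigvee\by)=0$. To make $\bx'$ a \emph{copy} of $\bx$, introduce new tuples $\bu,\bz$ and impose $\bz=\bx\oplus\bu$ and $\bz=\bx'\oplus\bu$. Lemma~\ref{lem:terms} then gives $\dim t(\bx')=\dim t(\bx)+O(c_0^s\delta)$. In a linear solution, $\bx'$ can be the image of $\bx$ under any injective linear map $\phi$ whose range meets the span of $\bx$ trivially: take $u_l=\{v+\phi v:v\in x_l\}$.

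For each constraint, introduce a copy of every summand. Require the copies on each side to form a direct sum, and require each entry of the left sum to lie in the corresponding entry of the right sum. Lemma~\ref{lem:terms} gives (2). For (1), put the right-hand copies in fresh coordinates, and take the left-hand copies to be the images of the summands under the embedding that witnesses the constraint.
\end{proof}

\section{Codes of Prescribed Growth}\label{sec:codes}

We first construct the entropy inequality. Call random variables \emph{linear} if they are linear functions of one uniform vector over $\mathbb F_2$.

\begin{lem}\label{lem:ineq}
Let $\theta$ be tame. There is an integer combination $\ell(X)$ of the joint entropies of a finite tuple $X=(X_1,X_2,\dots)$ such that:
\begin{enumerate}
\item $\ell(X)\le\theta H(X_1)$ for all random variables $X$;
\item for every integer $D\ge1$ there are linear random variables with $H(X_1)=D$, $H(X)=O(D)$ and $\ell(X)\ge\theta D-4$.
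\end{enumerate}
\end{lem}

\begin{proof}
Write $1-\theta=\sum_{k\ge0}b_k4^{-k-1}$, where $b_k\in\{0,1,2,3\}$ is computable in space $o(k)$. Put $\beta_k=\sum_{l\ge0}b_{k+l}4^{-l-1}$. Then
\[0\le\beta_k\le1,\qquad4\beta_k=b_k+\beta_{k+1},\qquad\beta_0=1-\theta.\]

\smallskip\noindent\emph{The machines.}
We use deterministic machines with two stacks over a finite alphabet $\Sigma\supseteq\{0,1,\#\}$. Each non-halting state either pushes a fixed letter onto a stack and passes to a fixed state, or pops a stack and passes to a state depending on the letter read. Stacks are written with the top letter first. Represent $k\ge0$ by the pair of stacks $(\mathrm{bin}(k)\#,\#)$, where $\mathrm{bin}(0)$ is the empty word.

Consider five partial functions: $g_+(k)=k+1$; $g_-(k)=k-1$ for $k\ge1$; and, for $l=1,2,3$, the identity $g_l$ on $\{k:b_k\ge l\}$. For each of these functions $g$, fix a machine which on input $k$ halts in its accepting state with output $g(k)$ if this is defined, and halts in a rejecting state otherwise. Two stacks simulate a tape. So we may assume that on inputs up to $k$ all stacks have height at most $s(k)$, where $s(k)=o(k)$ is nondecreasing. No configuration repeats, so these runs have $2^{O(s(k))}$ steps.

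\smallskip\noindent\emph{The constraints.}
The entries of our objects are called $L,R,\Delta$, $\Gamma_a$ $(a\in\Sigma)$, $Z^1$ and $Z^2$. Let $\pi_a^i$ be the substitution which replaces $Z^i$ by
\[(((Z^i\vee\Gamma_a)\wedge R)\vee\Delta)\wedge L\]
and leaves the other entries unchanged. It will model popping $a$ from stack $i$. For words $u,v$ define terms by
\[t_{\emptyset,\emptyset}=Z^1\wedge Z^2,\qquad t_{au,v}=t_{u,v}\circ\pi_a^1,\qquad t_{u,av}=t_{u,v}\circ\pi_a^2.\]
This is consistent, since substitutions for different stacks commute. The depth of $t_{u,v}$ is $O(|u|+|v|+1)$. Put $t_k=t_{\mathrm{bin}(k)\#,\#}$.

The unknowns are $\by,\bz,\bw,\bj$, and $\bx_q$ for each state $q$ of the five machines. We write $\bx_+,\bx_-,\bx_1,\bx_2,\bx_3$ for the unknowns of the accepting states. An integer multiple denotes a repeated direct sum. The constraints are as follows.
\begin{itemize}
\item[(C1)] If $q$ pushes $a$ onto stack $i$ and passes to $q'$, then $\bx_q\preceq\pi_a^i(\bx_{q'})$. If $q$ pops stack $i$ and passes to $q'$ on reading $a$, then $\pi_a^i(\bx_q)\preceq\bx_{q'}\oplus\bj$.
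\item[(C2)] $\pi_a^i(\bj)\preceq\bj$ for all $a$ and $i$.
\item[(C3)] $\bw\preceq\bx_q$ for the initial state $q$ of $g_-$, and $\by\preceq\bx_q$ for the other four initial states.
\item[(C4)] $\bx_+\preceq2\by\oplus2\bz$ and $\bx_1\oplus\bx_2\oplus\bx_3\oplus4\bz\oplus2\bx_-\preceq4\bw$.
\end{itemize}
Take the lattice system of Lemma~\ref{lem:transfer}. Add two names $U,U'$ and the equations $t_{\emptyset,\emptyset}(\bj)=0$, $U=t_0(\by)$ and $U'=t_0(\bw)$.

\smallskip\noindent\emph{The inequality.}
Consider any assignment, with defect $\delta$. We apply Lemma~\ref{lem:transfer}(2) repeatedly; no implied constant depends on the assignment. By (C2) and induction on the lengths of the words,
\[\dim t_{u,v}(\bj)\le2^{O(|u|+|v|+1)}\delta.\]
Attach the number $\dim t_{u,v}(\bx_q)$ to the configuration with state $q$ and stacks $u,v$. By (C1), each step of a run on input $k$ decreases this number by at most $2^{O(s(k))}\delta$. A bound of the same form therefore holds for the whole run.

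Put $y_k=\dim t_k(\by)$, and define $z_k,w_k$ similarly. From (C3) and (C4) we get
\[y_k\le2y_{k+1}+2z_{k+1}+\eta_k\delta,\qquad b_ky_k+4z_k+2w_{k+1}\le4w_k+\eta_k\delta,\]
where $\eta_k=2^{O(s(k+1))}=2^{o(k)}$. Let $e_k=w_k-\beta_k(y_k+z_k)$. The second inequality and then the first give
\[4e_k\ge2w_{k+1}-\beta_{k+1}y_k-\eta_k\delta\ge2e_{k+1}-2\eta_k\delta.\]
Since $e_k\ge-2H(\Omega)$ for all $k$, iteration yields $e_0\ge-\delta\sum_k2^{-k-1}\eta_k$, and this series converges. So, for a suitable integer $\Lambda$,
\[H(U'_1)+\Lambda\delta\ge(1-\theta)H(U_1).\]
Let $X$ list all the variables of the assignment, with $X_1=U_1$. Then $\ell(X)=H(U_1)-H(U_1')-\Lambda\delta$ satisfies (1).

\smallskip\noindent\emph{The linear solutions.}
Let $E_s$ have a basis $e_u$ indexed by the words of length at most $s$. Let $T_a$ send $e_{au}$ to $e_u$ and all other basis vectors to $0$. In $E_s\oplus E_s$, take $L=E_s\oplus0$ and $R=0\oplus E_s$, and let $\Delta$ and $\Gamma_a$ be the graphs of the identity and of $T_a$. Together with subspaces $Z^1,Z^2$ of $L\cong E_s$, these form an object $[s;Z^1,Z^2]$ of size $2^{O(s)}$.

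On this object, $\pi_a^i$ replaces $Z^i$ by $T_aZ^i$. The object increases under $\preceq$ when $s$, $Z^1$ or $Z^2$ increases. We write $[s;u,v]$ when $Z^1,Z^2$ are spanned by $e_u,e_v$, and $[s;k]$ when $(u,v)$ represents $k$. Note that $\dim t_0([s;k])$ is $1$ for $k=0$, and is $0$ otherwise.

Let $N\ge1$ be least with $2^N\ge D$. We now choose integers $y_k,z_k,w_k$. Put $y_k=\lceil D/2^k\rceil$ for $k<N$, put $z_N=1$, and put
\[w_k=\left\lceil(b_ky_k+4z_k+2w_{k+1})/4\right\rceil\qquad(k=N,N-1,\dots,0).\]
All other values are $0$. Then $y_k\le2y_{k+1}+2z_{k+1}$, and downward induction gives $w_k\le\beta_kD2^{-k}+4$. In particular $y_k,z_k,w_k=O(D2^{-k})$.

Let $\by$ and $\bz$ be the sums, over $k$, of $y_k$ and $z_k$ copies of $[s(k);k]$. Let $\nu(l)$ be the largest $k$ with $w_k\ge l$, and put
\[\bw=\bigoplus_{k=0}^N\ \bigoplus_{l=1}^{w_k}\,[s(\nu(l));k].\]
For each summand $[s;k]$ of $\bw$, run the machine for $g_-$ on $k$. For each summand $[s;k]$ of $\by$, run the other four machines. Whenever such a run is in state $q$ with stacks $u,v$, add $[s;u,v]$ to $\bx_q$ and add $[s;0,E_s]\oplus[s;E_s,0]$ to $\bj$.

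The constraints (C2) and (C3) and the equation $t_{\emptyset,\emptyset}(\bj)=0$ hold by construction. For (C1), match each configuration with its successor in the same run. When a pop constraint concerns a letter other than the one on top, the summand acquires $Z^i=0$ and embeds in the corresponding summand of $\bj$.

The first part of (C4) follows from $y_k\le2y_{k+1}+2z_{k+1}$ and the monotonicity of $s$. For the second part, fix $k$. Send the two copies of $[s(\nu(l));k]$ in $2\bx_-$, where $l\le w_{k+1}$, to two of the four copies of the summand with index $\lceil l/2\rceil$ in $4\bw$. This is possible because $\nu$ is nonincreasing and $w_{k+1}\le2w_k$. The other $b_ky_k+4z_k$ summands equal $[s(k);k]$. They fit in the remaining places, since $\nu(l)\ge k$ for $l\le w_k$.

For each $k$, we used the parameter $s(k)$ for $O((k+1)D2^{-k})$ summands of $\by,\bz,\bw$. Each of these, with the runs it starts, contributes size $2^{O(s(k))}$. So the total size is $O(D)$. Lemma~\ref{lem:transfer}(1) gives a linear solution of dimension $O(D)$ with $\dim U=D$ and $\dim U'=w_0\le(1-\theta)D+4$. Its assignment has defect $0$, which proves (2).
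\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Take $\ell$ from Lemma~\ref{lem:ineq}. Using $H(A)=H(X)-H(X\mid A)$ for subtuples $A$ of $X$, including the empty one, write
\[\ell(X)=K\,H(X)-\sum_{j=1}^qH(A_j\mid B_j).\]
Here the $A_j,B_j$ are subtuples, and $K$ is a positive integer so large that $H(X)\le KD$ in Lemma~\ref{lem:ineq}(2).

Our words have one coordinate for $X_1$ and a block of $K$ coordinates for each other entry of $X$. They also have coordinates $W_j$ and $Z_{j,1},\dots,Z_{j,K}$ for each $j\in[q]$. Put $Z_j=(Z_{j,1},\dots,Z_{j,K})$. Let $G_0$ consist of the rules expressing
\[Z_{j,l}\to W_j,\qquad(X,W_j)\to Z_{j,l},\qquad(Z_j,B_j)\to A_j.\]

Choose a uniform word from a code over $[n]$ obeying $G_0$, and put $\lambda=\log_2n$. The first two kinds of rule give $H(Z_j\mid X)=H(W_j\mid X)$ and $H(Z_j)\le H(W_j)+K(\lambda-H(W_j))$. With the third kind, this gives
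\[H(A_j\mid B_j)\le I(X;Z_j)\le K\bigl(\lambda-H(W_j\mid X)\bigr).\]
The entropy of the word is therefore at most
\[H(X)+\sum_jH(W_j\mid X)\le q\lambda+\ell(X)/K\le(q+\theta/K)\lambda.\]
So $M_{G_0}(n)\le n^{q+\theta/K}$.

Conversely, let $n=2^D$ and take $X$ from Lemma~\ref{lem:ineq}(2). It is uniform on $2^{H(X)}$ values, and its entries fit in their coordinates. By linearity, $A_j$ is determined by $B_j$ and $a_j=H(A_j\mid B_j)$ further bits which are functions of $X$. Pad these bits and cut them into $K$ strings of length $\lceil a_j/K\rceil\le D$. Let $W_j$ be an arbitrary string of $D-\lceil a_j/K\rceil$ bits, and let $Z_{j,l}$ be $W_j$ followed by the $l$th string. The resulting code obeys $G_0$. The binary logarithm of its size is at least
\[qD+\ell(X)/K-q\ge(q+\theta/K)D-O(1).\]
By monotonicity in $n$, we have $M_{G_0}(n)=\Theta(n^{q+\theta/K})$.

Finally, let $G$ consist of $K$ copies of $G_0$ on disjoint sets of coordinates. Then $M_G(n)=M_{G_0}(n)^K$, and the theorem holds with $b=Kq$.
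\end{proof}

\section{Forests with Non-Path Components}\label{sec:forests}

Let $A(n,t)$ be the $r$-graph of all $r$-subsets of $[n]$ that meet a fixed $t$-set. We begin with a lemma used in both remaining proofs. Its counting argument is adapted from \cite{BK}.

\begin{lem}\label{lem:hubs}
Let $T$ be a hypertree with $\exr{n;T}=o(n^{r-1})$. Let $P$ be a hyperforest, possibly empty, and let $F=P\cup k\cdot T$ with $k\ge1$. Suppose that $P\cup(k-1)\cdot T$ has a crosscut of size $t>v(P)$. For large $n$, every $F$-free $r$-graph $H$ on $n$ vertices with $|H|\ge|A(n,t)|$ has a set $S$ of $t$ vertices such that $H-S$ is $T$-free.
\end{lem}

\begin{proof}
We have $|H|\ge(t-o(1))\binom n{r-1}$, so $H$ contains $P$ by \eqref{eq:crude}. Add disjoint copies of $T$ for as long as possible. This gives a set $W$ of at most $v(F)$ vertices such that $H-W$ is $T$-free. Thus all but $o(n^{r-1})$ edges meet $W$ exactly once.

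On average, an $(r-1)$-set outside $W$ forms an edge with at least $t-o(1)$ vertices of $W$. So there is a $t$-set $S\subseteq W$ such that a positive proportion of these $(r-1)$-sets form an edge with every vertex of $S$. By Theorem~\ref{thm:erdos}, they include a complete $(r-1)$-partite $(r-1)$-graph with parts of size $2v(F)$.

Removing a crosscut from the edges of a hyperforest leaves an $(r-1)$-uniform hyperforest, which is $(r-1)$-partite. Hence we can embed $P\cup(k-1)\cdot T$ with its crosscut on $S$, avoiding any $v(T)$ given vertices outside $S$. So $H-S$ contains no copy of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
A core vertex of $T$ is a crosscut. Lemma~\ref{lem:hubs}, with $P$ empty and $t=k-1$, gives
\[\exr{n;k\cdot T}\le|A(n,k-1)|+\exr{n-k+1;T}\]
for large $n$. Equality holds, since we may add any $T$-free $r$-graph to $A(n,k-1)$ outside its $k-1$ special vertices. Now apply Theorem~\ref{thm:tree}.
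\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Given a Turing machine, let the $k$th binary digit of $\theta$ be $1$ exactly when the machine halts on empty input within $\log_2k$ steps. Then $\theta>0$ if and only if the machine halts. The digits are computable in space $O(\log k)$, with a constant that can be computed from the machine.

For this $\theta$, the constructions in Sections~\ref{sec:tree}--\ref{sec:codes} are effective. The only infinite series involved are those bounding $\Lambda$ and $K$, and their terms are at most $2^{-k}$ times an explicit polynomial in $k$. So we can compute integers $d\ge3$ and $r>d+1$, a hypertree $T$ with at least two core vertices, and, by \eqref{eq:upper}, a constant $K_0$, such that
\[\exr{n;T}=\Theta(n^{r-d+\theta}),\qquad\exr{n;T}\le K_0n^{r-d+\theta}\quad\text{for all }n.\]

Build a hypertree $P$ as follows. Take an edge $e$ containing vertices $u_0,u_1,\dots,u_d$, and a second edge $e'$ through $u_0$. For each $i\in[d]$, add a copy $T_i$ of $T$ with $u_i$ in its core, and a copy $T_i'$ with $u_0$ and $u_i$ in its core. All other vertices are distinct. Then $P$ has a crosscut consisting of $u_0$ and one core vertex of each $T_i$ other than $u_i$.

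Choose $k>\max\{v(P),2K_0\,r!\}$. Put $F=P\cup k\cdot T$ and $t=d+k$, so that Lemma~\ref{lem:hubs} applies. The forest $F$ has $t+1$ disjoint edges, so $A(n,t)$ is $F$-free. For large $n$, adding any edge to $A(n,t)$ creates $F$. Indeed, use the new edge as $e'$, and use the special vertices as $u_1,\dots,u_d$ and as core vertices of the $k$ separate trees. We claim that $F$ is path-like if and only if $\theta=0$.

\smallskip
\emph{Suppose that $\theta>0$.} Fix a $t$-set $S$. Take all $r$-sets meeting $S$ in at least one and at most $d-1$ vertices, together with an extremal $T$-free $r$-graph outside $S$. In a copy of $F$, every copy of $T$ would meet $S$. The $T_i$ and the $k$ separate trees are $t$ disjoint copies, so they would use all of $S$. The tree $T_i'$ meets them only in $u_i$, which forces $u_1,\dots,u_d\in S$. But then $e$ is not an edge. So the $r$-graph is $F$-free, and for large $n$
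\[\exr{n;F}\ge|A(n,t)|-O(n^{r-d})+\exr{n-t;T}>|A(n,t)|.\]
An extremal $r$-graph of path-like form would thus have at least $t$ special vertices. It would properly contain $A(n,t)$, and hence contain $F$. So $F$ is not path-like.

\smallskip
\emph{Suppose that $\theta=0$.} Let $H$ be extremal, with $n$ large, and take $S$ from Lemma~\ref{lem:hubs}. Call an $r$-set \emph{missing} if it meets $S$ and is not an edge of $H$. Let $n'$ be the number of non-isolated vertices of $H-S$. Since $|H|\ge|A(n,t)|$, the number of missing sets is at most
\begin{equation}\label{eq:missing}
|H-S|\le K_0(n')^{r-d}=O(n^{r-3}).
\end{equation}
Thus, for any $x\in S$ and $u\notin S$, almost all $r$-sets containing $x$ and $u$ are edges. By Theorem~\ref{thm:erdos}, there is a copy of $T$ with $x$ and $u$ in its core which avoids any given bounded set of other vertices.

Suppose that $n'>0$, and let $u_0$ lie in an edge $e'$ of $H-S$. If $H$ had an edge $e$ with $e\cap e'=\{u_0\}$ and $|e\cap S|=d$, we could add copies of $T$ one at a time to obtain $F$. So all $\binom td\binom{n-t-r}{r-d-1}$ such sets $e$ are missing. Summing over $u_0$, and using $\binom td\ge t>2K_0\,r!$, we find at least
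\[\frac{n'}r\binom td\binom{n-t-r}{r-d-1}>K_0\,n'\,n^{r-d-1}\ge K_0(n')^{r-d}\]
missing sets. This contradicts \eqref{eq:missing}. Hence $n'=0$ and $H=A(n,t)$, so $F$ is path-like.

\smallskip
An algorithm recognizing path-like hyperforests would therefore solve the halting problem.
\end{proof}

When $\theta=0$, the extremal $r$-graph above is unique. So Theorem~\ref{thm:undec} also holds if the definition of path-like refers to every extremal $r$-graph.

\section{Open Problems}

We made no attempt to keep the uniformity small, and the use of Ramsey's theorem in Section~\ref{sec:tree} makes it enormous.

\begin{probl}
What is the least $r$ for which some $r$-uniform hypertree has Tur\'an number $\Theta(n^\alpha)$ with $\alpha$ not an integer? What is the least $r$ for which $\alpha$ can be irrational?
\end{probl}

A fractional part that occurs must be computable, and tameness is sufficient. We used the space bound to control the growth of the errors in Lemma~\ref{lem:terms} and the size of the linear solutions.

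\begin{probl}
Which computable numbers are, modulo $1$, the exponents of hypertrees?
\end{probl}

In Theorems~\ref{thm:forest} and~\ref{thm:undec} the complexity lies in the terms of lower order. The leading term might still be well behaved.

\begin{probl}
For a hyperforest $F$ with empty core, does $\exr{n;F}/\binom n{r-1}$ always converge, and can the limit be computed from $F$?
\end{probl}

\begin{thebibliography}{99}
\bibitem{BC} B. Bukh and D. Conlon, \emph{Rational exponents in extremal graph theory}, J. Eur. Math. Soc. 20 (2018).
\bibitem{BK11} N. Bushaw and N. Kettle, \emph{Tur\'an numbers of multiple paths and equibipartite forests}, Combin. Probab. Comput. 20 (2011).
\bibitem{BK} N. Bushaw and N. Kettle, \emph{Tur\'an numbers for forests of paths in hypergraphs}, SIAM J. Discrete Math. 28 (2014).
\bibitem{CG} T. Chan and A. Grant, \emph{Dualities between entropy functions and network codes}, IEEE Trans. Inform. Theory 54 (2008).
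\bibitem{CJ} D. Conlon, O. Janzer, T. Jiang, J. Kim, J. Lee, H. Liu, S. Longbrake and L. Yepremyan, \emph{A proof of the rational exponents conjecture}, arXiv:2610.18713.
\bibitem{DP} S. Datta and R. Pratap, \emph{Computing bits of algebraic numbers}, arXiv:1112.4295.
\bibitem{Er} P. Erd\H{o}s, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. 2 (1964).
\bibitem{Fi} M. Fitch, \emph{Rational exponents for hypergraph Tur\'an problems}, arXiv:1607.05788.
\bibitem{Fr} P. Frankl, \emph{All rationals occur as exponents}, J. Combin. Theory Ser. A 42 (1986).
\bibitem{FF} P. Frankl and Z. F\"uredi, \emph{Exact solution of some Tur\'an-type problems}, J. Combin. Theory Ser. A 45 (1987).
\bibitem{Fu83} Z. F\"uredi, \emph{On finite set-systems whose every intersection is a kernel of a star}, Discrete Math. 47 (1983).
\bibitem{Fu14} Z. F\"uredi, \emph{Linear trees in uniform hypergraphs}, European J. Combin. 35 (2014).
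\bibitem{FJ} Z. F\"uredi and T. Jiang, \emph{Tur\'an numbers of hypergraph trees}, arXiv:1505.03210.
\bibitem{FJS} Z. F\"uredi, T. Jiang and R. Seiver, \emph{Exact solution of the hypergraph Tur\'an problem for $k$-uniform linear paths}, Combinatorica 34 (2014).
\bibitem{GT} T. Gogacz and S. Toru\'nczyk, \emph{Entropy bounds for conjunctive queries with functional dependencies}, Proc. ICDT 2017.
\bibitem{Gr} {\L}. Grabowski, \emph{On Turing dynamical systems and the Atiyah problem}, Invent. Math. 198 (2014).
\bibitem{KMV1} A. Kostochka, D. Mubayi and J. Verstra\"ete, \emph{Tur\'an problems and shadows I: paths and cycles}, J. Combin. Theory Ser. A 129 (2015).
\bibitem{KMV2} A. Kostochka, D. Mubayi and J. Verstra\"ete, \emph{Tur\'an problems and shadows II: trees}, J. Combin. Theory Ser. B 122 (2017).
\bibitem{KT} A. Kupavskii and N. Terekhov, \emph{Almost entropic matroids and $(k,L)$-systems}, arXiv:2610.27892.
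\bibitem{Li} C. T. Li, \emph{Undecidability of network coding, conditional information inequalities, and conditional independence implication}, IEEE Trans. Inform. Theory 69 (2023).
\bibitem{LD} C. Liu and J. Dai, \emph{Rational Tur\'an exponents of a single $k$-uniform hypergraph}, arXiv:2611.07290.
\bibitem{MMRV} K. Makarychev, Yu. Makarychev, A. Romashchenko and N. Vereshchagin, \emph{A new class of non-Shannon-type inequalities for entropies}, Commun. Inf. Syst. 2 (2002).
\bibitem{MV} D. Mubayi and J. Verstra\"ete, \emph{Kalai's conjecture for tight trees}, arXiv:2609.08012.
\bibitem{RS} O. Riordan and A. Scott, \emph{A short proof of the Erd\H{o}s--S\'os Conjecture}, arXiv:2609.15893.
\bibitem{Ya} G. Yashfe, \emph{On the recognition problem for limits of entropy functions}, arXiv:2509.06302.
\bibitem{ZY} Z. Zhang and R. W. Yeung, \emph{On characterization of entropy function via information inequalities}, IEEE Trans. Inform. Theory 44 (1998).
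\end{thebibliography}

\end{document}
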